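# The Heisenberg limit for adaptive quantum networks and the exact value of prior information

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean of the generator above its ground state has been proposed as a universal resource count for quantum metrology. Here, we derive the sharp Heisenberg limit for this count, allowing arbitrary probe states, unbounded generators, adaptive control and biased estimates. The root-mean-square error obeys $\Delta\phi\ge k_C/(\bar R+J)$, where $k_C\approx1.3761$, $\bar R$ is the mean resource summed over all queries, and $J$ is a fractional Fisher information of the prior. A stable version of the bound covers every prior density. The constant $k_C$ is optimal for every such prior, and the additive term $J$ is optimal for a class of smooth priors with power-law tails. For a random phase we prove that $\Delta\phi>k_C/\langle N+1\rangle$ at every mean photon number, as conjectured by Hall, Berry, Zwierz, and Wiseman, and we extend this inequality to adaptive networks and nonuniform priors.

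## I. Introduction

Quantum metrology asks how accurately a parameter $\phi$ can be learned with a given supply of resources. The Heisenberg limit answers that the error decreases at best in inverse proportion to that supply. To use this answer as a benchmark, one must know what to count, what the constant of proportionality is, and how much credit is due to prior knowledge of $\phi$.

Zwierz, Pérez-Delgado, and Kok [1] proposed to count the expectation value of the generator of translations in $\phi$, measured from its ground state. They considered a general network in which interactions with the sampled system alternate with arbitrary gates. Their bound, however, was derived only for generators with a bounded spectrum and for a special family of states. Two difficulties stand in the way of a sharp general statement. A constraint on the mean permits arbitrarily large eigenvalues to be populated. In addition, an adaptive network spends an amount of resources that depends on the unknown parameter itself.

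In this paper, we overcome both by treating the prior as part of the probe. A suitable square root of the prior density has only positive frequencies, and every query raises the mean frequency by exactly the resource it consumes. Prior knowledge and physical resources are then measured in the same units, and they add.

In § II, we review the known limits. In § III, we express the resource count, the prior and the error in terms of one frequency distribution. We derive the new limit for a real parameter and for a phase in § IV, and construct networks that attain it in § V. Open questions are collected in § VI.

## II. Known formulations of the Heisenberg limit

Two questions should be kept apart:

1. Which errors are ruled out, at a finite mean resource, for every measurement procedure?
2. How closely can a procedure approach that boundary?

The formulation of Ref. [1] reads as follows.

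**HL 1.** *Let the generator $\mathcal H$ be bounded, and let the probe be a balanced superposition of its extreme eigenstates. Then the local error is at least $1/(2\langle\mathcal H-h_{\min}\rangle)$, where $h_{\min}$ is the lowest eigenvalue.*

The restriction on the probe cannot simply be dropped. Placing weight $\mu$ on the level $h_{\min}+E/\mu$, and the rest on the ground state, keeps the mean fixed while the Fisher information diverges as $\mu\to0$. A universal limit must concern a range of values of $\phi$. From now on, $\Delta\phi$ denotes the root-mean-square error averaged over a prior.

Bounds involving several values of $\phi$ were obtained from speed limits and Ziv–Zakai inequalities [2–5] and from entropic inequalities [6–8]. They establish the scaling with the mean, but not the optimal constant. The best known is the following [7,8].

**HL 2.** *For a uniformly random phase generated by a number operator $N$, every estimate satisfies $\Delta\phi>k_A/\langle N+1\rangle$, with $k_A=\sqrt{2\pi/e^3}\approx0.5593$.*

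Hall, Berry, Zwierz, and Wiseman [7] conjectured that $k_A$ can be replaced by

$$
k_C=2(-z_A/3)^{3/2}=1.37608\ldots,
$$

where $z_A$ is the first zero of the Airy function. This constant was already known from optimal phase states [9] and covariant time observables [10]. The conjecture was proved asymptotically and supported numerically in Ref. [8]. Hall [11] later proved $\Delta\phi\ge0.5823/(\langle N\rangle+\frac12)$, and still listed the inequality with $k_C$ as a conjecture.

For adaptive networks, a sharp constant is known in terms of the maximal resource [12].

**HL 3.** *With $Q$ queries to a generator of spectral width $\Lambda$, and a flat prior of width $L$, one has $\Delta\phi^2\ge(\pi/Q\Lambda)^2\,[1-\sqrt{8\ln u/u}\,]$ for large $u=Q\Lambda L$.*

The proof of HL 3 multiplies the output state by a band-limited square root of a prior, and our method develops that idea. Górecki's thesis [13] also derives the asymptotically saturable bound under a mean-energy constraint, and studies its rate of convergence. Energy constraints and resource counts for sequential strategies have more recently been examined in Refs. [14,15].

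The constant $k_C$ is therefore not new. What we add is, to our knowledge, the first bound with this constant at finite mean resource for all adaptive networks, the exact next-order contribution of the prior, and a proof of the conjecture of Ref. [7].

## III. Mean frequency as the resource count

### A. The general network

We consider output states

$$
\psi(\phi)=V_Q\,e^{-i\phi H_Q}\cdots V_1\,e^{-i\phi H_1}V_0\,\psi_0 \tag{1}
$$

in a separable Hilbert space. The $V_j$ are unitary, and $Q$ is any finite number. The $H_j\ge0$ are self-adjoint and may be unbounded. A generator that is bounded below is brought to this form by subtracting its ground-state value. Mixed states, intermediate measurements, feed-forward and $\phi$-independent noise between the queries are included by purification.

After a Naimark dilation, the estimate is the outcome of a self-adjoint operator $X$. For a prior density $p$, the error and the mean resource are

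$$
\Delta\phi^2=\int p(\phi)\,\|(X-\phi)\psi(\phi)\|^2\,d\phi,\qquad
\bar R=\int p(\phi)\sum_{j=1}^Q\|H_j^{1/2}\psi_j(\phi)\|^2\,d\phi, \tag{2}
$$

where $\psi_j(\phi)$ is the state entering the $j$th query.

The sum in Eq. (2) is the expectation value of the network generator $\mathcal H=i(\partial_\phi U)U^\dagger$, where $U$ is the product in Eq. (1). It is thus the count of Ref. [1], with $h_{\min}$ taken, as it is there, to be the sum of the ground-state values of the queries. In optics it is the mean number of photon passes. When the $H_j$ are projectors, it is the Las Vegas query complexity of Belovs and Yolcu [16].

### B. The effect of a query

For a square-integrable scalar or vector function $F$, we write

$$
F(\phi)=\frac1{\sqrt{2\pi}}\int e^{-i\omega\phi}\hat F(\omega)\,d\omega,\qquad
\langle v\rangle_F=\int v(\omega)\,\|\hat F(\omega)\|^2\,d\omega .
$$

We call $F$ *one-sided* if $\hat F$ vanishes for $\omega<0$. These functions form the Hardy space of the lower half-plane.

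Choose any scalar $g$ with $|g|^2=p$, and follow $F_j=g\psi_j$ through the network. The gates $V_j$ leave the frequency distribution unchanged. To treat a query, represent $H_j$ as multiplication by $\lambda(y)\ge0$ on a space $L^2(d\mu(y))$. The query replaces $\hat F_j(\omega,y)$ by $\hat F_j(\omega-\lambda(y),y)$. Hence it preserves one-sidedness, and it increases $\langle v\rangle$ by

$$
\iint[v(\omega+\lambda(y))-v(\omega)]\,|\hat F_j(\omega,y)|^2\,d\omega\,d\mu(y).
$$

By Plancherel's theorem, $\iint\lambda|\hat F_j|^2=\int p\,\|H_j^{1/2}\psi_j\|^2$. Summing over the queries gives

$$
\langle v\rangle_{g\psi}\le\langle v\rangle_g+\bar R \tag{3}
$$

for every bounded $v$ with Lipschitz constant at most one. If $g$ is one-sided, then so is $g\psi$, and

$$
\langle\omega\rangle_{g\psi}=\langle\omega\rangle_g+\bar R . \tag{4}
$$

No differentiability of $\psi$ has been assumed.

### C. The contribution of the prior

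For an integrable $q\ge0$ that is not identically zero, define

$$
J[q]=\frac1{4\pi}\iint\frac{[q(x)-q(y)]\,[\ln q(x)-\ln q(y)]}{(x-y)^2}\,dx\,dy . \tag{5}
$$

The numerator is zero if both values of $q$ vanish, and infinite if just one does. Up to normalization, $J$ is the fractional Fisher information of order $\frac12$ (see, e.g., Ref. [17]). It is positive, convex, translation invariant, and homogeneous of degree one.

Suppose that $J[q]<\infty$. Fixing a $y$ with $q(y)>0$ for which the $x$ integral converges shows that $\int|\ln q(x)|(1+x^2)^{-1}dx<\infty$. There is then a one-sided *outer* function $g_q$ with $|g_q|^2=q$, whose phase is the harmonic conjugate of $\frac12\ln q$ [18].

Carleson's formula [19,20] states that an outer function $f$ in the Hardy space of the disc satisfies

$$
\iint\frac{|f(\zeta)-f(\zeta')|^2}{|\zeta-\zeta'|^2}\,|d\zeta||d\zeta'|
=\iint\frac{(|f(\zeta)|^2-|f(\zeta')|^2)\ln|f(\zeta)/f(\zeta')|}{|\zeta-\zeta'|^2}\,|d\zeta||d\zeta'|, \tag{6}
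$$

with integration over the unit circle. The Cayley transform turns $g_q$ into such an $f$, and turns $dx\,dy/(x-y)^2$ into $|d\zeta||d\zeta'|/|\zeta-\zeta'|^2$. Since $\int|1-e^{i\omega x}|^2x^{-2}dx=2\pi|\omega|$, the left side of Eq. (6) equals $2\pi\langle\omega\rangle_{g_q}$. Therefore

$$
\langle\omega\rangle_{g_q}=J[q]. \tag{7}
$$

For example, the density $q\propto(\phi^2+\gamma^2)^{-n}$ has $\hat g_q\propto\omega^{n-1}e^{-\gamma\omega}$, so that $J[q]=(2n-1)/(2\gamma)$.

### D. The error

Let $F=g\psi$ and $G(\omega)=e^{-i\omega X}\hat F(\omega)$. Multiplication by $\phi-X$ acts on $\hat F$ as $-i\partial_\omega-X=e^{i\omega X}(-i\partial_\omega)e^{-i\omega X}$. If the error is finite, $G$ therefore has a square-integrable derivative, and

$$
\Delta\phi=\|G'\|_2,\qquad \|G(\omega)\|=\|\hat F(\omega)\| . \tag{8}
$$

We will combine this with an inequality of Brunetti and Fredenhagen [10]. If a Hilbert-space-valued function $f$ and its derivative are square integrable on the real line, and $f$ vanishes for $\omega\le0$, then

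$$
\|f'\|_2\int_0^\infty\omega\,\|f(\omega)\|^2\,d\omega\ \ge\ k_C\,\|f\|_2^3 . \tag{9}
$$

Equality holds for $f(\omega)=\mathrm{Ai}(z_A+c\,\omega)$ on $\omega\ge0$, with any $c>0$.

Let $f_S$ be the normalized minimizer with mean $S$. A single query with $\psi_0=f_S$, $H=|\omega|$ and $X=i\partial_\omega$ uses the resource $S$ and has error $k_C/S$ at every $\phi$. We call this known procedure the *Airy probe*.

## IV. New formulation of the Heisenberg limit

### A. A real parameter

**HL 4.** *For every network (1), every estimate and every prior density $p$,*

$$
\Delta\phi\ \ge\ \frac{k_C}{\bar R+J[p]} . \tag{10}
$$

*More generally, for every probability density $q$, with $h=\|\sqrt p-\sqrt q\|_2$,*

$$
\Delta\phi\ \ge\ \frac{k_C-5\sqrt h}{\bar R+J[q]} . \tag{11}
$$

*In both inequalities, $\Delta\phi$ and $\bar R$ are averaged over $p$.*

The second form is needed for flat or Gaussian priors, which have $J[p]=\infty$. It places no constraint on the resources spent outside the support of $p$.

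We may assume that the error and the denominator are finite. To prove Eq. (10), take $g=g_p$. By Eqs. (4), (7) and (8), the function $G$ is normalized, vanishes for $\omega\le0$, has mean frequency $\bar R+J[p]$, and satisfies $\|G'\|_2=\Delta\phi$. Equation (9) gives the result.

For Eq. (11), put $S=\bar R+J[q]$ and $\eta=\sqrt h$. We may assume $0<\eta<0.28$, since for larger $\eta$ the right side is negative. Take $g=g_q\sqrt{p/q}$ and $F=g\psi$, so that $\|F-g_q\psi\|_2=\|g-g_q\|_2=h$. Because $g_q\psi$ is one-sided, $\hat F$ has weight at most $h^2$ on $\omega<0$.

The frequency distributions of $g$ and $g_q$ differ by at most $2h$ in $L^1$. Writing $\omega_+=\max(\omega,0)$, we obtain from Eqs. (3) and (7)

$$
\langle\min(\omega_+,B)\rangle_F\le S+Bh\qquad(B>0). \tag{12}
$$

Set $\delta=\eta S$ and $b=4S/\eta$. Let $\chi$ be the tent function that rises linearly from $0$ at $-\delta$ to $1$ at the origin, and falls linearly to $0$ at $b$. Pointwise,

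$$
1-\chi^2\le\mathbf 1_{\omega<0}+\tfrac2b\min(\omega_+,\tfrac b2),\qquad
(\omega+\delta)\chi^2\le\delta+\min(\omega_+,\tfrac{4b}{27}).
$$

Together with Eqs. (8) and (12), these give

$$
\begin{aligned}
\|\chi G\|_2^2&\ge1-\eta/2-\eta^2-\eta^4\ge1-0.81\eta,\\
\int(\omega+\delta)\|\chi G\|^2d\omega&\le S\,(1+\eta+16\eta/27)\le S\,(1+1.6\eta),\\
\|(\chi G)'\|_2&\le\Delta\phi+(h^2/\delta^2+1/b^2)^{1/2}\le\Delta\phi+1.04\,\eta/S .
\end{aligned}
$$

Applying Eq. (9) to $\chi G$, translated by $\delta$, we find

$$
S\,\Delta\phi\ge k_C\frac{(1-0.81\eta)^{3/2}}{1+1.6\eta}-1.04\eta
\ge k_C(1-2.815\eta)-1.04\eta\ge k_C-5\eta .
$$

This proves HL 4.

### B. Arbitrary priors and flat priors

Let $\Delta_{\rm opt}(R)$ be the infimum of $\Delta\phi$ over all networks (1) and all estimates with $\bar R\le R$. Then, for **every** prior density,

$$
\lim_{R\to\infty}R\,\Delta_{\rm opt}(R)=k_C . \tag{13}
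$$

The Airy probe gives the upper bound. For the lower bound, let $q$ be the convolution of $p$ with a Cauchy density of width $\gamma$. Convexity gives $J[q]\le1/(2\gamma)$, while $h^2\le\|p-q\|_1\to0$ as $\gamma\to0$. Now let first $R\to\infty$ and then $\gamma\to0$ in Eq. (11).

For a flat prior of width $L$, with $u=\bar RL\ge1$, we have the explicit bound

$$
\Delta\phi\ \ge\ \frac{k_C-6/u}{\bar R+\left(4+\frac{16}{\pi}\ln^2u\right)/L}. \tag{14}
$$

Its relative remainder is $O(u^{-1}\ln^2u)$. The corresponding remainder in HL 3, for the maximal resource, is $O(\sqrt{\ln u/u})$.

To derive Eq. (14), rescale so that the support $I$ has length one. Take $q=r/(1+2\epsilon)$, where $r(x)=[1+\mathrm{dist}(x,I)/\epsilon]^{-2}$ and $\epsilon\le1$. Then $h^2=2-2(1+2\epsilon)^{-1/2}\le2\epsilon$ and $J[q]\le J[r]$.

Pairs with exactly one point in $I$ contribute to $J[r]$ at most

$$
\frac2\pi\int_0^\infty\frac{\ln(1+x/\epsilon)}{x(1+x)}\,dx
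=\frac2\pi\int_0^{1/\epsilon}\frac{\ln y}{y-1}\,dy
\le\frac{\ln^2\epsilon}{\pi}+\frac{2\pi}3 ,
$$

where the equality follows by differentiating with respect to $1/\epsilon$. For pairs outside $I$, reflecting both points to the same side can only increase the integrand. Their contribution is at most

$$
\frac2\pi\int_1^\infty\!\!\int_1^\infty\frac{(x^{-2}-y^{-2})\ln(y/x)}{(x-y)^2}\,dx\,dy=\frac{2\pi}3-\frac2\pi .
$$

Thus $J[q]\le4+\pi^{-1}\ln^2\epsilon$. The choice $\epsilon=u^{-4}$ in Eq. (11) yields Eq. (14).

### C. A phase

Now let every $H_j$ have nonnegative integer eigenvalues. The prior is a density on the circle, and the error is reduced modulo $2\pi$ to $[-\pi,\pi)$. Define $J_\circ[p]$ by Eq. (5), with integration over one period and with $(x-y)^2$ replaced by $4\sin^2[(x-y)/2]$.

**HL 5.** *For every such network and every estimate, with $\bar R$ and $J_\circ[p]$ finite,*

$$
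\Delta\phi\ >\ \frac{k_C}{\bar R+J_\circ[p]+1}. \tag{15}
$$

The uniform prior has $J_\circ=0$. With a single query, Eq. (15) is then exactly the conjecture of Ref. [7].

We repeat § III with Fourier series. Let $g$ be the outer function of $p$, and write $g\psi=(2\pi)^{-1/2}\sum_{n\ge0}\hat F_ne^{-in\phi}$. Put $c_n=e^{-inX}\hat F_n$ and $c(\theta)=\sum_{n\ge0}c_ne^{-in\theta}$. The argument of § III B and Eq. (6) give

$$
\sum_n\|c_n\|^2=1,\qquad M:=\sum_n(n+1)\|c_n\|^2=\bar R+J_\circ[p]+1 .
$$

Substituting $\theta=\phi-x$ in the spectral representation of $X$ gives

$$
\Delta\phi^2=\frac1{2\pi}\int_{-\pi}^{\pi}\theta^2\,\|c(\theta)\|^2\,d\theta .
$$

We must show that $M\Delta\phi>k_C$.

*Reduction to nearest neighbors.* Let $s=4\sin^2(\theta/2)$. For $|\theta|\le\pi$, convexity gives

$$
\frac1s-\frac1{\theta^2}=\sum_{l\ne0}\frac1{(\theta+2\pi l)^2}\ge\frac1{12}.
$$

Hence $\theta^2\ge s/(1-s/12)$. The right side is the symbol used in Numerov's finite-difference method.

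Let $t=(1-\sqrt{2/3})/2=0.09175\ldots$, so that $t(1-t)=1/12$ and $|1-t+te^{-i\theta}|^2=1-s/12$. Define vectors $d_n$ by

$$
c_n=(1-t)\,d_n+t\,d_{n-1},\qquad d_{-1}=0 .
$$

The sequence $d_n$ is the convolution of $c_n$ with a decaying geometric sequence, so $\sum n\|d_n\|^2<\infty$. With $e_n=d_n-d_{n-1}$, Parseval's identity gives

$$
\Delta\phi^2\ge D:=\sum_{n\ge0}\|e_n\|^2>0 .
$$

It suffices to prove $M\sqrt D>k_C$.

*The range $M\ge2.6$.* If $\sqrt D\ge0.53$, then $M\sqrt D\ge1.378>k_C$. Suppose therefore that $\sqrt D<0.53$. From $\|c_n\|^2=(1-t)\|d_n\|^2+t\|d_{n-1}\|^2-\|e_n\|^2/12$ we get

$$
\sum\|d_n\|^2=1+\frac D{12},\qquad
M=\sum(n+1+t)\|d_n\|^2-\frac1{12}\sum(n+1)\|e_n\|^2 .
$$

Let $f$ be the piecewise linear function that vanishes for $\omega\le0$ and has $f(n+1)=d_n$. Direct integration gives $\|f'\|_2^2=D$ and $\|f\|_2^2=\sum\|d_n\|^2-D/6=1-D/12$. It also gives

$$
\begin{aligned}
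\int\omega\|f\|^2d\omega&=\sum(n+1)\|d_n\|^2-\frac16\sum\left(n+\tfrac12\right)\|e_n\|^2\\
&=M-t\sum\|d_n\|^2-\frac1{12}\sum n\|e_n\|^2\ \le\ M-t .
\end{aligned}
$$

Equation (9) now yields $\sqrt D\,(M-t)\ge k_C(1-D/12)^{3/2}\ge k_C(1-D/8)$. Consequently,

$$
M\sqrt D-k_C\ge\sqrt D\,\bigl(t-k_C\sqrt D/8\bigr)>0,
$$

because $0.53\,k_C/8<0.0912<t$.

*The range $1\le M\le2.6$.* Here we prove four linear bounds $D\ge\alpha-\beta M$. With $W_n=\beta(n+1)-\alpha$,

$$
D+\beta M-\alpha=\sum_{n\ge0}\left(\|e_n\|^2+W_n\|c_n\|^2\right). \tag{16}
$$

For $W_n<12$, put $u_n=(1-W_n/12)\,c_n$ and $w_n=12W_n/(12-W_n)$. Expanding the squares shows that the $n$th term of Eq. (16) equals

$$
\frac{\|u_n-d_{n-1}\|^2}{1-t}+\frac{\|d_n-u_n\|^2}{t}+w_n\|u_n\|^2 .
$$

Choose $m$ with $0\le W_m<12$, and discard the nonnegative terms with $n>m$. For any $\rho_n>0$,

$$
\frac{\|d_n-u_n\|^2}{t}+\frac{\|u_{n+1}-d_n\|^2}{1-t}
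\ge\|u_{n+1}-u_n\|^2
\ge(1-\rho_n)\|u_n\|^2+(1-\rho_n^{-1})\|u_{n+1}\|^2 .
$$

We collect the coefficients of $\|u_n\|^2$ and use $1/(1-t)>1.1$. The sum (16) is then nonnegative provided that

$$
\rho_0\le2.1+w_0,\qquad \rho_n+\rho_{n-1}^{-1}\le2+w_n\quad(1\le n\le m),\qquad\rho_m=1 . \tag{17}
$$

Each row of the following table satisfies Eq. (17), as can be checked by hand. The $w_n$ are rounded down, and all other entries are exact.

| Range of $M$ | $\alpha$ | $\beta$ | $w_0,\dots,w_m$ | $\rho_0,\dots,\rho_m$ |
|---|---|---|---|---|
| $[1,\,1.4]$ | 4.22 | 2.32 | −1.641, 0.435, 3.550 | 0.459, 0.25, 1 |
| $[1.4,\,1.8]$ | 2.32 | 0.96 | −1.222, −0.388, 0.587, 1.740 | 0.87, 0.46, 0.41, 1 |
| $[1.8,\,2.2]$ | 1.50 | 0.50 | −0.924, −0.480, 0, 0.521, 1.090, 1.714 | 1.17, 0.66, 0.48, 0.43, 0.76, 1 |
| $[2.2,\,2.6]$ | 1.01 | 0.28 | −0.689, −0.434, −0.168, 0.111, 0.403, 0.709 | 1.41, 0.85, 0.65, 0.57, 0.64, 1 |

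In each row, $\alpha-\beta M\ge1.9/M^2$ holds at both ends of the range. By convexity of $M^{-2}$, it holds throughout. Thus $M^2D\ge1.9>k_C^2=1.8936\ldots$, which completes the proof of HL 5.

## V. Attainability of the new limit

The Airy probe ignores the prior and reaches $k_C/\bar R$. One might therefore suspect that the term $J[p]$ in Eq. (10) is an artifact of the proof. We now show that all of it can be converted into precision.

Call a prior $p>0$ *regular* if it has finite variance, $\ln p$ has a bounded continuous second derivative, and for some $m$

$$
|\ln p(x)-\ln p(y)|\le m\ln(1+|x-y|)\quad\text{for all }x,y. \tag{18}
$$

All Student distributions of finite variance are regular.

**HL 6.** *For every regular prior, $J[p]$ is finite, and as $R\to\infty$*

$$
\Delta_{\rm opt}(R)=\frac{k_C}{R+J[p]+o(1)} . \tag{19}
$$

The lower bound is Eq. (10). For the upper bound, we first design the product $g\psi$ and then build a finite network that approximates it.

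### A. Two consequences of regularity

Let $g=g_p$. Equation (18) implies $|p'|\le mp$, and that $1/p$ grows at most polynomially. The derivative of the phase of $g$ is, up to sign,

$$
\frac1{2\pi}\int_0^\infty\frac{2\ln p(x)-\ln p(x+y)-\ln p(x-y)}{y^2}\,dy,
$$

which is bounded and continuous. Hence $g$ is continuously differentiable and $g'/g$ is bounded.

Next, fix $c,C>0$ and consider the functions $r$ with

$$
cp\le r\le p,\qquad|r'|\le Cp . \tag{20}
$$

Use the derivative bound for $|x-y|\le1$, and Eq. (18) otherwise. The integrand of $J[r]$ is then at most a fixed multiple of the integrable function

$$
[p(x)+p(y)]\,\frac{\ln(2+|x-y|)}{1+(x-y)^2}.
$$

So $J$ is finite on the class (20), and continuous there under pointwise convergence.

### B. The target state

Fix $0<\eta<1$ and a smooth probability density $\kappa$ with compact support in $(0,\eta)$. For large $S$, define $a$ by $\hat a=\kappa*f_S$. This is a one-sided Schwartz function, and Jensen's inequality gives $\langle\omega\rangle_a\le S+\eta$.

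The function $a(\theta)$ is the inverse transform of $f_S$ multiplied by the characteristic function of $\kappa$. That factor decreases rapidly, and its squared modulus lies between $1-\theta^2$ and $1$. Therefore

$$
1-\frac{k_C^2}{S^2}\le\|a\|_2^2\le1,\qquad
\int\theta^2|a|^2d\theta\le\frac{k_C^2}{S^2},\qquad
\int[(1+|\theta|)^m-1]\,|a|^2d\theta=O(S^{-1}).
$$

By Eq. (18), it follows that $p*|a|^2=p\,[1+O(S^{-1})]$ uniformly on the line.

Let $0\le\chi\le1$ be smooth, supported in $[-1,1]$, and equal to one near the origin. Put $w(x)=(1-\eta)\chi(x/S)p(x)$ and $P=\int w\le1$. Define a function $\Phi$ with values in $L^2[-S,S]$ by

$$
\Phi(\phi)(x)=\sqrt{w(x)}\;a(\phi-x),
$$

and let $X$ be multiplication by $x$. Then $\Phi$ is a one-sided Schwartz function, with

$$
\|\Phi\|_2^2=P\|a\|_2^2,\qquad
\langle\omega\rangle_\Phi\le P(S+\eta),\qquad
\|(X-\phi)\Phi\|_2^2\le P\,\frac{k_C^2}{S^2}. \tag{21}
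$$

The part of the prior that $\Phi$ does not account for is $r=p-\|\Phi\|^2=p-w*|a|^2$. For large $S$ it satisfies Eq. (20), with $c=\eta/2$ and with $C$ independent of $S$, because $|w'|/p$ is uniformly bounded. It converges pointwise to $\eta p$. Hence

$$
J[r]\to\eta J[p]\qquad(S\to\infty). \tag{22}
$$

### C. A finite network

Fix a large $S$ and put $\xi=\Phi/g$. Both $\xi$ and $\xi'$ are continuous and rapidly decreasing, and $\|\xi(\phi)\|^2\le1-\eta/2$. By Smirnov's theorem [18], a square-integrable quotient of a one-sided function by an outer function is one-sided. This applies to each component of $\xi$.

The periodization $\sum_l\xi(\phi+2\pi l/\tau)$ therefore contains only nonnegative powers of $z=e^{-i\tau\phi}$. Let $\xi_\tau$ be a Fejér mean that approximates it, together with its derivative, to within $\tau$. Then $\xi_\tau$ is a polynomial in $z$. As $\tau\to0$, we have $\xi_\tau\to\xi$ and $\xi_\tau'\to\xi'$ pointwise and boundedly, and eventually $\|\xi_\tau\|^2\le1-\eta/4$.

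The Fejér–Riesz theorem supplies a scalar polynomial $\sigma_\tau(z)$, with no zeros in $|z|\le1$, such that $|\sigma_\tau|^2=1-\|\xi_\tau\|^2$ on the circle. Thus $\psi=\xi_\tau\oplus\sigma_\tau$ is a polynomial of unit norm.

Every such polynomial $\psi=\sum_{n=0}^Qv_nz^n$ is the output of a network. This follows from the degree reduction familiar in quantum signal processing [21]. If $Q\ge1$, the highest Fourier coefficient of $\|\psi\|^2=1$ gives $\langle v_0,v_Q\rangle=0$. With $\Pi$ the projector onto $v_Q$, the function $(1-\Pi+z^{-1}\Pi)\psi$ is a unit-norm polynomial of lower degree. The query $e^{-i\phi\tau\Pi}=1-\Pi+z\Pi$ restores $\psi$, and induction completes the construction.

Let $\bar R_1$ be the mean resource of this network. The product $g\sigma_\tau$ is an outer function with squared modulus $r_\tau=p\,(1-\|\xi_\tau\|^2)$. Equations (4) and (7) give

$$
\bar R_1+J[p]=\langle\omega\rangle_{g\xi_\tau}+J[r_\tau]\ \longrightarrow\ \langle\omega\rangle_\Phi+J[r]\qquad(\tau\to0). \tag{23}
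$$

The first term converges because $g\xi_\tau\to\Phi$ and $(g\xi_\tau)'\to\Phi'$ in $L^2$, by dominated convergence. The second converges because the $r_\tau$ lie in a class of the form (20).

### D. The measurement

We first measure which of the two summands the state occupies. In the first case we measure $X$. Since $X$ is bounded and $p$ has finite variance, the contribution of this case to $\Delta\phi^2$ tends to $\|(X-\phi)\Phi\|_2^2$. In the second case, whose probability tends to $1-P\|a\|_2^2$, we discard the state and run an Airy probe of mean $S$.

By Eqs. (21) and (23), the complete procedure satisfies

$$
\lim_{\tau\to0}\Delta\phi^2\le\frac{k_C^2}{S^2}\left(1+\frac{k_C^2}{S^2}\right),\qquad
\lim_{\tau\to0}\bar R\le S-J[p]+\eta+J[r]+\frac{k_C^2}{S}.
$$

Given a large budget $R$, choose $S=R+J[p]-2\eta(1+J[p])$. By Eq. (22), a sufficiently small $\tau$ gives $\bar R\le R$ and $k_C/\Delta\phi\ge S-o(1)$. Since $\eta$ is arbitrary, HL 6 follows.

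## VI. Conclusions

The mean of the generator above its ground state limits the precision of every adaptive network, whatever the probe state and whether or not the generator is bounded above. For the averaged error, the optimal constant is $k_C\approx1.3761$ for every prior density. A regular prior is asymptotically worth exactly $J[p]$ additional units of resource. For a phase, the inequality conjectured in Ref. [7] holds at every mean photon number, and it remains valid with multiple passes and feedback.

Some questions remain open. The construction behind HL 6 chooses the generators freely, and we have not determined the next-order term for a prescribed spectrum. Nor have we shown that the squared logarithm in Eq. (14) is necessary, or found the smallest offset that can replace $1$ in Eq. (15).
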